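\documentclass[11pt,prl,floatfix,amsmath,amssymb,aps]{revtex4}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\cL{{\cal L}}
\def\cE{{\cal E}}
\def\cF{{\cal F}}
\def\cG{{\cal G}}
\def\cH{{\cal H}}
\def\cN{{\cal N}}
\def\bn{{\bf n}}
\def\Var{{\rm Var}}

\begin{document}

\title{Exact scaling of Fourier modes in long-range Ising systems with free
boundaries above the upper critical dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Above the upper critical dimension, the Fourier modes of a ferromagnet with free
boundaries are thought to split into a Gaussian sector and a sector controlled by
a dangerous irrelevant variable. For the long-range Ising model, the evidence has
come from field theory and simulations. Here we prove the splitting and find the
joint limit law of the modes, for couplings $|x|^{-d-\sigma}$ with any
$0<\sigma<\min(2,d/2)$ and for any Lipschitz sample shape. The pseudocritical point
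is fixed by the lowest eigenvalue of a fractional Laplacian. On its
high-temperature side every mode is Gaussian. At it, all anomalous modes are
multiples of one random variable with a quartic law, and what remains is an
independent Gaussian field. On its low-temperature side Landau finite-size scaling
holds, with a profile that solves a fractional Ginzburg-Landau equation.
\end{abstract}

\maketitle

In this Letter we determine how a long-range ferromagnet with free boundary
conditions (FBC) fluctuates near its transition, above the upper critical dimension
$d_c$. Long-range forces bring this regime down to physical dimensions and real
samples have surfaces, so this is the natural setting for finite-size scaling (FSS)
above $d_c$. We recall the competing scaling forms and what is known about them,
and then state and prove the limit laws.

Let $D\subset\mathbb R^d$ be a bounded Lipschitz domain and
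$\Lambda=LD\cap\mathbb Z^d$. The long-range Ising model (LRIM) with FBC gives the
spins $s_x=\pm1$, $x\in\Lambda$, the weight
\be
\exp\Big[\frac\beta2\sum_{x\ne y}J(x-y)s_xs_y\Big],\qquad J(x)=|x|^{-d-\sigma}.
\ee
Throughout, $0<\sigma<\min(2,d/2)$, so that $d>d_c=2\sigma$ and the bulk transition
at $\beta_c=1/T_c$ has mean-field exponents \cite{FMN,AF88}. Three forms have been
proposed for the magnetization per site of a finite sample:
\be
m\sim L^{-(d-\sigma)/2}\ \ \hbox{(G)},\qquad m\sim L^{-d/4}\ \ \hbox{(Q)},\qquad
m\sim L^{-\sigma/2}\ \ \hbox{(Landau)}.\label{three}
\ee
The first uses the scaling dimensions of the Gaussian fixed point. The second arises
when the quartic coupling acts as a dangerous irrelevant variable
\cite{BNPY,BZJ,BKW}. The third results from putting Landau exponents into ordinary
FSS.

For FBC, Rudnick, Gaspari and Privman \cite{RGP} argued that the pseudocritical
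point $T_L$ is shifted from $T_c$ by much more than the transition is rounded.
Wittmann and Young \cite{WY} supported this numerically for short-range forces, and
sorted the sine modes of a cube by the parity of their indices $n_\alpha$.
Flores-Sola, Berche, Kenna and Weigel \cite{FBKW} treated the LRIM as well. From the
renormalization group and Monte Carlo data they concluded that all modes are of
type G at $T_c$, that the modes with all $n_\alpha$ odd become of type Q at $T_L$
while the others stay of type G, and that the Landau form applies to none of them.

Rigorous results are more limited. For the nearest-neighbour model with FBC, the
susceptibility at $T_c$ is of order $L^2$ \cite{CJN21}. In infinite volume, critical
scaling limits of reflection-positive long-range models with $d>2\sigma$ are
Gaussian \cite{Panis}. A shifted window with a quartic law has been established for
the weakly coupled hierarchical $|\varphi|^4$ model \cite{MPS}. Liu, Park and Slade
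\cite{LPS} conjecture that the universal profile of periodic systems reappears in
this way for FBC in general. For the LRIM we know of no rigorous result at $T_L$.

To state ours, let $\cH(D)$ consist of the functions in $H^{\sigma/2}(\mathbb R^d)$
that vanish outside $D$. Let $\cL$ be the operator on $L^2(D)$ with quadratic form
\be
\cE(u,u)=\frac{\beta_c}2\iint_{\mathbb R^d\times\mathbb R^d}J(x-y)[u(x)-u(y)]^2dx\,dy,
\qquad u\in\cH(D).
\ee
It is a multiple of the Dirichlet fractional Laplacian. It has eigenvalues
$0<\lambda_1<\lambda_2\le\cdots$ and orthonormal eigenfunctions $\psi_j$, with
$\psi=\psi_1>0$. We write $(\cdot,\cdot)$ for the inner product of $L^2(D)$ and
$\bar\psi=(1,\psi)$. For $f\in C(\overline D)$ put $s(f)=\sum_xf(x/L)s_x$, and let
$M=s(1)$. In the cube $D=(0,1)^d$ the Fourier modes are $s(e_\bn)$, with
$e_\bn(x)=\prod_\alpha\sqrt2\sin\pi n_\alpha x_\alpha$.

\medskip\noindent{\bf Theorem.} {\em There are constants $A,g>0$, depending only on
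$d$ and $\sigma$, and a sequence
\be
\beta_L=\beta_c+[\lambda_1/A+o(1)]L^{-\sigma},\label{shift}
\ee
with the following properties. Limits are as $L\to\infty$, in distribution and with
all moments, jointly for finitely many $f$.

(i) If $A(\beta-\beta_c)L^\sigma\to\mu<\lambda_1$, for instance at $T_c$, then
$L^{-(d+\sigma)/2}s(f)$ tends to a centred Gaussian of variance
$(f,(\cL-\mu)^{-1}f)$.

(ii) If $A(\beta-\beta_L)L^{d/2}\to t\in\mathbb R$, then
$L^{-3d/4}s(f)\to(f,\psi)\,q$, where $q$ has density proportional to
\be
\exp\Big(\frac t2q^2-\frac g{24}\|\psi\|_4^4\,q^4\Big).\label{quartic}
\ee
With $c_L(f)=\langle s(f)M\rangle/\langle M^2\rangle$, the remainder
$L^{-(d+\sigma)/2}[s(f)-c_L(f)M]$ tends to a centred Gaussian, independent of $q$,
of variance
\be
\sum_{j\ge2}\frac{(f^\perp,\psi_j)^2}{\lambda_j-\lambda_1},\qquad
f^\perp=f-(f,\psi)/\bar\psi.\label{reduced}
\ee

(iii) Let $A(\beta-\beta_c)L^\sigma\to\mu>\lambda_1$ and condition on $M>0$. Then
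$L^{\sigma/2-d}s(f)\to(f,u_*)$, where $u_*$ is the positive energy-minimizing
solution of $\cL u-\mu u+gu^3/6=0$. The deviation of $L^{-(d+\sigma)/2}s(f)$ from its
conditional mean tends to a Gaussian of variance $(f,(\cL-\mu+gu_*^2/2)^{-1}f)$.

(iv) For any $\mu_+>\lambda_1$, every maximizer of the susceptibility
$L^{-d}\Var|M|$ over $A(\beta-\beta_c)L^\sigma\le\mu_+$ is $\beta_L+O(L^{-d/2})$. If
$\sigma<d/4$, the restriction on $\beta$ can be dropped.

(v) In the cube, $(e_\bn,\psi)>0$ if all $n_\alpha$ are odd. Otherwise
$(e_\bn,\psi)=c_L(e_\bn)=0$.}\medskip

The constant $A$ is the bulk amplitude in $\chi(\beta)\sim1/[A(\beta_c-\beta)]$, and
$g$ is a renormalized quartic coupling. Table~\ref{tab} lists the resulting
exponents. Its first two rows are the FBC classification of Ref.~\cite{FBKW}, which
is thereby proved for the LRIM.

\begin{table}[b]
\caption{Scaling of $L^{-d}\langle|s(f)|\rangle$ in the cube. In the last row, an
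all-odd mode has amplitude $|(e_\bn,u_*)|$. This is positive for $\bn=(1,\dots,1)$;
zeros at higher $\bn$ are not excluded.}\label{tab}
\begin{tabular}{|l|c|c|c|}\hline
 & $f=1$ & All $n_\alpha$ odd & Some $n_\alpha$ even\\ \hline
$\mu<\lambda_1$, including $T_c$ & $L^{-(d-\sigma)/2}$ & $L^{-(d-\sigma)/2}$ & $L^{-(d-\sigma)/2}$\\ \hline
window at $T_L$ & $L^{-d/4}$ & $L^{-d/4}$ & $L^{-(d-\sigma)/2}$\\ \hline
$\mu>\lambda_1$ & $L^{-\sigma/2}$ & $L^{-\sigma/2}$ & $L^{-(d-\sigma)/2}$\\ \hline
\end{tabular}
\end{table}

The proof has three stages. We first control the model with its couplings cut off at
a distance $R$. The flow in the cutoff is adapted from Hutchcroft's work on
long-range percolation \cite{Hut}. We then restore the longer couplings by a
mean-field comparison, in the spirit of Ref.~\cite{LP}. Finally, we use the fact
that the LRIM in a finite sample contains a Curie-Weiss interaction of strength
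$L^{-d-\sigma}$, which one Gaussian variable removes, as in Ref.~\cite{EN}.

We begin with the published results that we need. Consider a finite ferromagnet with
weight $\exp(\frac12\sum K_{xy}s_xs_y+\sum h_xs_x)$, where $K\ge0$ is symmetric. The
diagonal of $K$ has no effect and may be chosen freely. Write
$m^K_x(h)=\langle s_x\rangle$. At $h=0$, let $U_{2k}$ be $(-1)^{k-1}$ times the joint
cumulant of $2k$ spins, and let $G=U_2$. A function in place of a site means a sum
weighted by that function; functions on $\overline D$ are evaluated at $x/L$.

(F1) For $h\ge0$, products of spins have nonnegative covariances \cite{GKS}, so $m$
increases with $K$ and $h$. Third cumulants of spins are nonpositive \cite{GHS}.

(F2) Each $U_{2k}$ is nonnegative \cite{Shl} and nondecreasing in every coupling
\cite{CJN23}, coincident points included. Infinite-volume quantities below are
therefore increasing limits.

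(F3) $U_4(x_1,\dots,x_4)\le2\sum_z\prod_iG(x_i,z)$ \cite{Aiz}.

(F4) The partition function is nonzero if all ${\rm Re}\,h_x>0$ \cite{LY}. At zero
field there are $a_j>0$ with \cite{New}
\be
\langle e^{yM}\rangle=\prod_j(1+a_jy^2),\qquad
U_{2k}(1,\dots,1)=\frac{(2k)!}k\sum_ja_j^k.\label{prod}
\ee

(F5) On $\mathbb Z^d$, the susceptibility $\chi(\beta)$ is finite for $\beta<\beta_c$
and diverges at $\beta_c$ \cite{ABF}. The coupling $J$ is reflection positive
\cite{FILS}. For our range of $\sigma$, the critical two-point function $G_c$ is
then square summable, and $m(\beta_c,h)\le Ch^{1/3}$ in a uniform field
\cite{AF86,AF88}.

Differentiating cumulants along $K+tW$, with $W\ge0$, gives
\begin{align}
\dot G&=GWG-\tfrac12W\!\cdot U_4,\qquad
\dot U_4=\textstyle\sum_4GWU_4-\tfrac12W\!\cdot U_6,\nonumber\\
\dot U_6&=\textstyle\sum_6GWU_6+\sum_{10}U_4WU_4-\tfrac12W\!\cdot U_8.\label{flow}
\end{align}
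Here $W\!\cdot U=\sum_{uv}W_{uv}U(\dots,u,v)$, juxtaposition contracts one argument,
and $\sum_n$ runs over the $n$ placements of the external sites. Let
$X_{2k}=\max_xU_{2k}(x,1,\dots,1)$, and let $w$ bound the row sums of $W$. By (F2)
and (F3),
\be
\dot X_2\le wX_2^2,\qquad X_4\le2X_2^4,\qquad
\dot X_6\le6wX_2X_6+40wX_2^8.\label{rows}
\ee

Next, let all fields have positive real part, and let $Z_\pm$ be the parts of the
partition function with $s_x=\pm1$. By (F4), $Z_+\ne0$ and $Z_+e^t+Z_-e^{-t}\ne0$ for
${\rm Re}\,t\ge0$. Hence $|Z_-|<|Z_+|$ and ${\rm Re}\,m_x>0$. For real $h>0$, the
function $z\mapsto m_x(zh)$ thus maps the right half-plane to itself, and it is real
and bounded for real $z$. Its Herglotz representation is
$\int z(z^2+\alpha^2)^{-1}d\nu(\alpha)$ with $\nu\ge0$. Expanding and differentiating
the integrand gives
\begin{gather}
m\le Gh,\qquad 0\le m_x-(Gh)_x+\tfrac16U_4(x,h,h,h)\le\tfrac1{120}U_6(x,h,\dots,h),
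\label{taylor}\\
\partial_zm_x(zh)\le m_x(h),\qquad|\partial_z^2m_x(zh)|\le2m_x(h)\qquad\hbox{at }z=1.
\label{herg}
\end{gather}

The first lemma says when added couplings can be replaced by a field. Part (a) is a
form of the classical mean-field bound \cite{Tho}, and part (b) is its converse.

\medskip\noindent{\bf Lemma 1.} {\em Let $W\ge0$ be symmetric with largest entry
$W_{\max}$, let $v\ge0$, and let $h_*=\min_xh_x>0$.

(a) If $m^K(h+Wv)\le v$, then $m^{K+W}(h)\le v$.

(b) If $m^K(h+Wv)\ge v$, then $m^{K+W}(h)\ge(1-\epsilon)v$, where
$\epsilon=W_{\max}h_*^{-2}[1+\max_x(Wv)_x/h_*]$.}\medskip

{\em Proof.} For $0\le t\le1$, take couplings $K+tW$ and field $h_t=h+(1-t)Wv$. Let
$\Gamma\ge0$ be the covariance matrix of the spins. Then
\[
\dot m=\Gamma W(m-v)-E,\qquad
E_x=-\tfrac12\sum_{y,z}W_{yz}\langle s_x;s_y;s_z\rangle .
\]
By (F1), $E\ge0$, and Gronwall's inequality for $\max_x(m_x-v_x)_+$ gives (a).

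For (b), set $\epsilon_0=W_{\max}h_*^{-2}$ and $\gamma=h_*/\max Wv$. Since
$W_{yz}\le\epsilon_0h_{t,y}h_{t,z}$, Eq.~(\ref{herg}) gives $E\le\epsilon_0m$. Since
$h_t\ge(\gamma+1-t)Wv$, it also gives $\Gamma Wv\le m/(\gamma+1-t)$. Let $\rho(t)$ be
the least nonnegative number with $m\ge(1-\rho)v$, so $\rho(0)=0$. Evaluating
$\dot m$ at an extremal site shows that
$\dot\rho\le\rho/(\gamma+1-t)+\epsilon_0$ almost everywhere. So the derivative of
$(\gamma+1-t)\rho$ is at most $\epsilon_0(\gamma+1)$, and
$\rho(1)\le\epsilon_0(1+1/\gamma)$. $\square$\medskip

We now cut off the interaction. For $r\ge1$ write $J=J_r+W_r$ away from the origin,
where
\[
W_r(x)=\max(|x|,r)^{-d-\sigma},\qquad |W_r|=\sum_{x\in\mathbb Z^d}W_r(x)\asymp r^{-\sigma}.
\]
For the couplings $\beta J_r$ on $\mathbb Z^d$, let $G_r$ be the two-point function,
$\chi_r$ its sum, and $\bar U_{2k}=U_{2k}(0,1,\dots,1)$.

\medskip\noindent{\bf Lemma 2.} {\em There are $c_0,A,g>0$ such that, uniformly for
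$|\beta-\beta_c|\le c_0r^{-\sigma}$,
\be
\chi_r\asymp r^\sigma,\qquad\bar U_6\le Cr^{7\sigma},\qquad
\sum_x|x|^{2k}G_r(x)\le C_kr^{\sigma+2k}\quad(k\ge1),\label{apriori}
\ee
and, as $r\to\infty$,
\be
\bar U_4/\chi_r^4\to g,\qquad
\chi_r^{-1}=\beta|W_r|-[A+o(1)](\beta-\beta_c)+O(r^{\sigma-d}).\label{mass}
\ee}

{\em Proof.} Increasing $r$ adds the coupling $k_r1_{|x|<r}$, with
$k_r=\beta(d+\sigma)r^{-d-\sigma-1}$. Its sum is $w_r=-\beta\partial_r|W_r|$. Whenever
the terms are finite, the integrated form of Eq.~(\ref{flow}) passes to
$\mathbb Z^d$ by monotone convergence. Thus
\be
\partial_r\chi_r^{-1}=-w_r+b_r,\qquad
b_r=\frac{k_r}{2\chi_r^2}\sum_y\sum_{|u-v|<r}U_4(0,y,u,v)
\le k_r\sum_{|x|<r}(G_r*G_r)(x),\label{chi}
\ee
by (F3). First let $\beta_c/2\le\beta<\beta_c$. Since $G_c\in\ell^2$, the convolution
$G_c*G_c$ vanishes at infinity. Hence $b_r\le w_r/2$ for all $r$ above a fixed
$r_0$. Integrating to infinity gives $\chi_r^{-1}\ge\beta|W_r|/2$ there, so
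$\chi_r\le Cr^\sigma$ for all $r$. It follows that
$b_r\le k_r\chi_r^2\le Cr^{\sigma-d-1}$, and
\be
F_r(\beta):=\chi_r^{-1}-\beta|W_r|=\chi(\beta)^{-1}-\int_r^\infty b_{r'}dr'.\label{F}
\ee
Letting $\beta\uparrow\beta_c$ yields $-Cr^{\sigma-d}\le F_r(\beta_c)\le0$ and
$\chi_r(\beta_c)\asymp r^\sigma$. By Eq.~(\ref{rows}), $\chi_r^{-1}$ is Lipschitz in
$\beta$ with constant $\sum_xJ(x)$. For small $c_0$ we therefore have
$\chi_r\asymp r^\sigma$ and $b_r\le Cr^{\sigma-d-1}$ in the whole stated region. This
region is preserved when $r$ is lowered.

We have $w_r\chi_r=\partial_r\log\chi_r+b_r\chi_r$, and
$b_r\chi_r\le Cr^{2\sigma-d-1}$ is integrable because $d>2\sigma$. Hence
$\exp\int_{r'}^rw\chi\le C(r/r')^\sigma$. So any $X\ge0$ that is bounded at $r=1$ obeys
\be
\partial_rX\le pw_r\chi_rX+Cr^{a-1},\quad a>p\sigma\quad\Longrightarrow\quad X\le C'r^a.
\label{gron}
\ee
Apply this to $X_6$ in finite volumes, using Eq.~(\ref{rows}), with $p=6$ and
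$a=7\sigma$. This bounds $\bar U_6$. Next take $X=\sum x_1^{2k}G_r(x)$, which is
finite because $G_r$ decays exponentially \cite{Sim}. Use $\dot G\le GWG$ and expand
the power of the sum of the three displacements. Odd powers cancel. By induction on
$k$, Eq.~(\ref{gron}) applies with $p=2$ and $a=\sigma+2k$, which exceeds $2\sigma$
because $\sigma<2$. This proves Eq.~(\ref{apriori}).

For $g_r=\bar U_4/\chi_r^4\le2$, Eqs.~(\ref{flow}) and (\ref{chi}) give
\[
|\partial_rg_r|\le4b_r\chi_rg_r+k_r\bar U_6/\chi_r^4\le Cr^{2\sigma-d-1}.
\]
In the $\beta$ direction, (F2) and Eq.~(\ref{flow}) give $\partial_\beta U_4\ge0$ and
$\partial_\beta\bar U_4\le C\chi_r\bar U_4\le Cr^{5\sigma}$. So at fixed $r$, $g_r$ is
continuous and $F_r$ is continuously differentiable in $\beta$. Also $b_r$ is
Lipschitz in $\beta$ with constant $Ck_rr^{3\sigma}\le Cr^{2\sigma-d-1}$. For $r'<r$
we conclude that $g_r-g_{r'}$, and the Lipschitz constant of
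$F_r-F_{r'}=\int_{r'}^rb$, are both $O(r'^{\,2\sigma-d})$. Letting $r\to\infty$ and
then $r'\to\infty$ proves Eq.~(\ref{mass}), with $g=\lim g_r(\beta_c)$ and
$A=-\lim F_r'(\beta_c)$. With Eq.~(\ref{F}), it also gives
$\chi(\beta)\sim1/[A(\beta_c-\beta)]$.

It remains to prove positivity, and we work at $\beta_c$. The contribution of the
bonds of displacement $x$ to $\chi_r^{-2}\partial_\beta\chi_r$ is nonnegative by
(F1). By (F3) it is at least $J_r(x)[1-(G_c*G_c)(x)]$. Hence
$A\ge\sum_xJ(x)[1-(G_c*G_c)(x)]_+>0$. In the uniform field $h=z\chi_r^{-3/2}$,
Eq.~(\ref{taylor}), (F1) and (F5) give $z-g_rz^3/6\le Cz^{1/3}$. A large fixed $z$
shows that $g>0$. $\square$\medskip

We turn to the continuum problem. From now on $\ell$ is either $\infty$, with
$W_\infty=0$, or ${\rm diam}\,D+1$. The couplings $\beta J_{\ell L}$ correspond to the
operator $\cL_\ell u=\cL u+\beta_cW_\ell*u$. Its form is
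\[
\cE_\ell(u,u)=\frac{\beta_c}2\iint J_\ell(x-y)[u(x)-u(y)]^2dx\,dy
+\beta_c\|W_\ell\|_1\|u\|_2^2 .
\]
Put $\cN u=\cL_\ell u-\mu u+gu^3/6$. For bounded $f\ge0$, consider on $\cH(D)\cap L^4$
\be
\cF_f(u)=\tfrac12\cE_\ell(u,u)+\int\Big(-\frac\mu2u^2+\frac g{24}u^4-fu\Big).
\ee
A minimizer exists because $\cH(D)$ embeds compactly in $L^2$. Replacing $u$ by
$\min(|u|,C)$, with $C$ large, does not raise $\cF_f$. Moreover,
$\cF_f(\sqrt\rho)$ is strictly convex in $\rho\ge0$. So there is a unique nonnegative
minimizer $u_f$. It solves $\cN u_f=f$ in $D$, and $u_f\le C(1+\|f\|_\infty^{1/3})$.

\medskip\noindent{\bf Lemma 3.} {\em Let $f\in C(\overline D)$ be strictly positive.
There are nonnegative $\varphi^-\in C_c^\infty(D)$ and
$\varphi^+\in C_c^\infty(\mathbb R^d)$, arbitrarily close to $u_f$ in $L^2$, with
$\cN\varphi^-<f<\cN\varphi^+$ on $\overline D$. If $\mu$ lies below the spectrum of
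$\cL_\ell$ on $D$, there is also a nonnegative $\varphi\in C_c^\infty(\mathbb R^d)$
with $(\cL_\ell-\mu)\varphi\ge2$ on $\overline D$.}\medskip

{\em Proof.} Extend $f$ to a bounded, uniformly continuous function on $\mathbb R^d$
with positive infimum. Let $D^+$ and $D^-$ be $D$ enlarged and shrunk by a small
distance $\eta$. Let $u^\pm$ be the nonnegative minimizers on $D^\pm$ with sources
$f\pm2\eta$. They are bounded in $H^{\sigma/2}$ and in $L^\infty$, and their limit
points as $\eta\to0$ lie in $\cH(D)$. Since $C_c^\infty(D)$ is dense in $\cH(D)$
\cite{McL}, truncation shows that their minimal values are at most
$\cF_f(u_f)+o(1)$. Lower semicontinuity and uniqueness then give $u^\pm\to u_f$ in
$L^2$.

We take $\varphi^\pm$ to be $u^\pm$ mollified on a scale much smaller than $\eta$.
Both $u^+$ and $\cL u^+$ are bounded in $D^+$, so $u^+$ is continuous there
\cite{RS}. Mollification commutes with $\cL_\ell$, and hence
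$\cN\varphi^+\ge f+\eta$ on $\overline D$.

For $u=u^-$, let $0\le\zeta\in C_c^\infty(\mathbb R^d)$, $t>0$ and $w=\zeta-u/t$. The
function $\zeta-w_+=\min(\zeta,u/t)$ is an admissible test function on $D^-$, while
\[
\cE_\ell(u,w_+)=t\,\cE_\ell(\zeta-w,w_+)\le t[\cE_\ell(\zeta,w_+)-\cE_\ell(w_+,w_+)]
\le\tfrac t4\cE_\ell(\zeta,\zeta).
\]
Letting $t\to0$ shows that $\cN u^-\le f-2\eta$ on all of $\mathbb R^d$, in the sense
of distributions. Jensen's inequality for the cubic term now gives
$\cN\varphi^-\le f-\eta$.

For the last claim, the same compactness argument shows that the lowest eigenvalue
on $D^+$ exceeds $\mu$ for small $\eta$. Mollify its positive eigenfunction and
multiply by a large constant. $\square$\medskip

These barriers determine the equation of state of the finite sample.

\medskip\noindent{\bf Lemma 4.} {\em Take the couplings $\beta J_{\ell L}$ on
$\Lambda$, with $A(\beta-\beta_c)L^\sigma\to\mu\in\mathbb R$. Let
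$f\in C(\overline D)$ be strictly positive and $h_x=L^{-3\sigma/2}f(x/L)$. Then
$m_x\le CL^{-\sigma/2}$, and for every $f_1\in C(\overline D)$,
\be
L^{\sigma/2-d}\sum_xf_1(x/L)\,m_x\to(f_1,u_f).\label{eos}
\ee
Suppose that $\mu$ lies below the spectrum of $\cL_\ell$, and let
$\cG=(\cL_\ell-\mu)^{-1}$. Then $\cG1$ is bounded. At zero field, $X_2\le CL^\sigma$,
$X_6\le CL^{7\sigma}$, and for all $f\in C(\overline D)$,
\be
L^{-d-\sigma}G(f,f)\to(f,\cG f),\qquad
L^{-d-4\sigma}U_4(1,1,1,1)\to g\int(\cG1)^4.\label{resp}
\ee}

{\em Proof.} Fix $0<\delta<(d-2\sigma)/(d+2\sigma)$. Put $R=L^{1-\delta}$,
$\chi=\chi_R$, $K=\beta J_R$ and $W=\beta(W_R-W_{\ell L})\ge0$, so that $K+W$ is the
given coupling. Since $R^{\sigma-d}=o(L^{-\sigma})$, Lemma 2 gives
$\beta|W_R|=\chi^{-1}+[\mu+o(1)]L^{-\sigma}$.

We first work on $\mathbb Z^d$, with $f$ extended as before. For
$0\le\varphi\in C_c^\infty(\mathbb R^d)$ let $v_x=L^{-\sigma/2}\varphi(x/L)$. Writing
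$\beta W_Rv-\beta|W_R|v$ as a Riemann sum of second differences, we find
\[
\phi:=h+Wv=v/\chi+L^{-3\sigma/2}[f+\mu\varphi-\cL_\ell\varphi+o(1)].
\]
Here and below, brackets are evaluated at $x/L$ and errors are uniform in $x$. By
Eq.~(\ref{apriori}), $G_R/\chi$ is a symmetric probability with second moment
$O(R^2)$. As $(R/L)^2=o(\chi L^{-\sigma})$, it follows that
\be
G_R\phi=v+\chi L^{-3\sigma/2}[f+\mu\varphi-\cL_\ell\varphi+o(1)].\label{lin}
\ee
Next, $\chi L^{\sigma/2}\phi=\varphi+o(1)$. By (F3) and Eq.~(\ref{apriori}), the
kernel $U_4(0,\cdot,\cdot,\cdot)/\chi^4$ has first moment $O(R)=o(L)$. Therefore
$U_4(x,\phi,\phi,\phi)=\chi L^{-3\sigma/2}[g\varphi^3+o(1)]$. The sixth-order term in
Eq.~(\ref{taylor}) is $O(R^{2\sigma}L^{-5\sigma/2})=o(\chi L^{-3\sigma/2})$. Altogether,
\be
m^K(\phi)=v+\chi L^{-3\sigma/2}[f-\cN\varphi+o(1)].\label{cons}
\ee

Take $\varphi=\varphi^+$. Restricting the system and $v$ to $\Lambda$ only lowers the
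magnetization. So Lemma 1(a) applies for large $L$ and gives
$L^{\sigma/2}m_x\le\varphi^+(x/L)$.

Now take $\varphi=\varphi^-$. Sites with $v_x>0$ are at distance at least $cL$ from
$\Lambda^c$. Let $G_R^\Lambda$ be the two-point function of $K$ in $\Lambda$. Switch
on the bonds across $\partial\Lambda$, which have length less than $R$, and use
$\dot G\le GWG$. At such sites this gives, for every $k$,
\[
\sum_y(G_R-G_R^\Lambda)(x,y)\le C\chi\sum_{|u|\ge cL-R}G_R(u)\le C_k\chi^2(R/L)^{2k}.
\]
The right-hand side is smaller than any power of $1/L$ for large $k$. Also $U_4$ is
smaller in $\Lambda$ than in $\mathbb Z^d$. By Eq.~(\ref{taylor}), the right-hand side
of Eq.~(\ref{cons}) is therefore a lower bound in $\Lambda$ wherever $v_x>0$. Lemma
1(b) applies, with $\epsilon\le CR^{-d-2\sigma}L^{4\sigma}$, and this tends to zero by
the choice of $\delta$. Thus $L^{\sigma/2}m_x\ge[1-o(1)]\varphi^-(x/L)$, and
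Eq.~(\ref{eos}) follows from Lemma 3.

For the second part, take $f=1$ and the last function of Lemma 3. Then
Eq.~(\ref{lin}) gives $G_R(h+Wv)\le v$ on $\Lambda$. Apply Lemma 1(a) to $zh$ and
$zv$, using the first bound in Eq.~(\ref{taylor}), and let $z\to0$. We get $Gh\le v$,
so $X_2\le CL^\sigma$. For a small fixed $\ell_0$, Lemma 2 gives $X_6\le CL^{7\sigma}$
for the couplings $\beta J_{\ell_0L}$. Interpolate linearly from these to
$\beta J_{\ell L}$. Along the way $w\le CL^{-\sigma}$ and $X_2\le CL^\sigma$, so
Eq.~(\ref{rows}) preserves the bound on $X_6$.

For $f>0$, Eq.~(\ref{eos}) and $m\le Gh$ imply $u_{zf}\le Cz$. From
$u_{zf}=\cG(zf-gu_{zf}^3/6)$ we see that $u_{zf}/z\to\cG f$ boundedly in $L^2$ as
$z\to0$. Hence $\cG f$ is bounded and
\[
(f,u_{zf})=z(f,\cG f)-\frac g6z^3\int(\cG f)^4+o(z^3).
\]
By Eq.~(\ref{taylor}), the lattice version of $(f,u_{zf})$ equals
\[
zL^{-d-\sigma}G(f,f)-\tfrac16z^3L^{-d-4\sigma}U_4(f,f,f,f)+O(z^5),
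\]
uniformly in $L$, with bounded coefficients. The coefficients must agree along every
convergent subsequence. Polarization extends the result for $G$ to all $f$.
$\square$\medskip

{\em Proof of (i).} Use Lemma 4 with $\ell=\infty$. The variance converges by
Eq.~(\ref{resp}). For $k\ge2$, (F2) and Eq.~(\ref{prod}) bound the $2k$th cumulant of
$s(f)$ by $C_kU_4(1,1,1,1)^{k/2}\le C_kL^{k(d+4\sigma)/2}$. After normalization this
is $O(L^{k(\sigma-d/2)})$, which tends to zero. Odd cumulants vanish. Here and below,
joint limits follow by linearity in $f$. $\square$\medskip

For the other regimes, set $\ell={\rm diam}\,D+1$ and mark this cut-off model by a
prime. All distances in $\Lambda$ are less than $\ell L$, so
\[
\beta J=\beta J_{\ell L}+\kappa,\qquad\cL_\ell=\cL+\theta(1,\cdot)1,\qquad
\kappa=\beta(\ell L)^{-d-\sigma},\qquad\theta=\beta_c\ell^{-d-\sigma}.
\]
Let $y$ be $\kappa M$ plus an independent centred Gaussian of variance $\kappa$. Given
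$y$, the spins follow the primed model in the uniform field $y$. The density of $y$
is proportional to $e^{V(y)}$, where
\be
V(y)=\log\langle e^{yM}\rangle'-\frac{y^2}{2\kappa}
=\frac{(\Theta_L-1)y^2}{2\kappa}-\sum_j[a_jy^2-\log(1+a_jy^2)].\label{V}
\ee
Here $\Theta_L=\kappa\langle M^2\rangle'$, and the $a_j$ are those of the primed
model. As $\Theta_L$ increases strictly with $\beta$, we may define $\beta_L$ by
$\Theta_L=1$.

\medskip{\em Proof of Eq.~(\ref{shift}) and (ii).} Since $\lambda_1$ is simple and
$\bar\psi>0$, the spectrum of $\cL_\ell$ lies strictly above $\lambda_1$. Regard
$\Theta_L$ as a function of $\mu=A(\beta-\beta_c)L^\sigma$. By Lemma 4 it converges,
uniformly near $\lambda_1$, to $\Theta(\mu)=\theta(1,\cG1)$. Because
$(\cL_\ell-\lambda_1)\psi=\theta\bar\psi$, at $\mu=\lambda_1$ we have
\be
\cG1=\psi/(\theta\bar\psi),\qquad\Theta=1,\qquad
d\Theta/d\mu=1/(\theta\bar\psi^2).\label{G1}
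\ee
This proves Eq.~(\ref{shift}), and shows that $\psi$ is bounded.

In Eq.~(\ref{flow}) for $\partial_\beta G$, the term containing $U_4$ decreases with
$\beta$ by (F2). Hence $\partial_\beta^2\langle M^2\rangle'\le C|\Lambda|X_2^3$. So the
second $\mu$-derivative of $\Theta_L/\beta$ is bounded above near $\lambda_1$,
uniformly in $L$. For such semiconcave functions, convergence to a smooth limit
implies locally uniform convergence of the derivatives. In the window, therefore,
\be
\Theta_L-1=[t/(\theta\bar\psi^2)+o(1)]L^{\sigma-d/2}.\label{window}
\ee

Put $y=\kappa\bar\psi L^{3d/4}q_L$, so that $y\asymp L^{-d/4-\sigma}q_L$. The first
term in Eq.~(\ref{V}) tends to $tq_L^2/2$. The sum equals $y^4U_4'(1,1,1,1)/24$, up to
an error $O(y^6L^{d+7\sigma})=O(q_L^6L^{\sigma-d/2})$. By Eqs.~(\ref{resp}) and
(\ref{G1}), it tends to $g\|\psi\|_4^4q_L^4/24$. The sum divided by $y^2$ increases
with $|y|$. Hence $V\le C-2q_L^2$ for all $q_L$ and all large $L$, and $q_L$ converges
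with all moments to the law (\ref{quartic}). So does $L^{-3d/4}M/\bar\psi$, because
$M-y/\kappa$ is Gaussian of variance $1/\kappa=o(L^{3d/2})$.

Now set $\tilde f=f-G'(f,1)/G'(1,1)$. Then $G'(\tilde f,1)=0$, and
$\tilde f\to f^\perp$ uniformly by Eqs.~(\ref{resp}) and (\ref{G1}). Fix
$0<\epsilon<(d-2\sigma)/12$. The event $|q_L|>L^\epsilon$ has probability
$O(\exp(-L^{2\epsilon}))$, so it affects no moment. Off this event, let
$\xi=\zeta L^{-(d+\sigma)/2}$ with $\zeta$ real and fixed, and let
$\hat y=|y|+|\xi|\|\tilde f\|_\infty\le CL^{\epsilon-d/4-\sigma}$. We have
\[
\hat y^2\max_ja_j\le\hat y^2U_6'(1,\dots,1)^{1/3}\to0 .
\]
So the zero-field cumulant series converges at the field $y+\xi\tilde f$. Its
second-order part contributes $\xi^2G'(\tilde f,\tilde f)/2$ to
$\log\langle e^{\xi s(\tilde f)}\,|\,y\rangle$. By (F2) and Eq.~(\ref{prod}), the
higher orders contribute at most
\[
\sum_{k\ge2}\frac1k\sum_ja_j^k(\hat y^{2k}-y^{2k})
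\le C|\xi|\,\hat y^3\sum_ja_j^2\le CL^{3\epsilon+\sigma/2-d/4}\to0 .
\]
Thus $L^{-(d+\sigma)/2}s(\tilde f)$ tends, with all joint moments, to a Gaussian of
variance $(f^\perp,\cG f^\perp)$ that is independent of $q$. This also gives
$L^{-3d/4}s(f)\to(f,\psi)q$.

The function $w=\cG f^\perp$ solves $(\cL-\lambda_1)w+\theta(1,w)=f^\perp$. Pairing
with $\psi$ gives $(1,w)=0$, so the variance is Eq.~(\ref{reduced}). Finally,
independence gives $\langle s(\tilde f)M\rangle=o(L^{(d+\sigma)/2+3d/4})$. The
difference between $s(\tilde f)$ and $s(f)-c_L(f)M$ is
$M\langle s(\tilde f)M\rangle/\langle M^2\rangle$, which is therefore negligible.
$\square$\medskip

Parts (iii) and (iv) need one estimate for $\beta>\beta_L$. For $y>0$ write
$V'(y)=y[S(y)-1/\kappa]$, where $S(y)=\sum_j2a_j/(1+a_jy^2)$ is decreasing. Then $V'$
has a unique positive zero $y_*$, and $V$ increases on $(0,y_*)$. We have
\[
S(y_*)-S(y)=(y^2-y_*^2)T(y),\qquad
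T(y)=\sum_j\frac{2a_j^2}{(1+a_jy^2)(1+a_jy_*^2)},
\]
where $T$ decreases and $y^2T$ increases. Choose any $\bar y>0$ with
$S(\bar y)\le1/(2\kappa)$. Then $\bar y>y_*$ and $T(\bar y)\ge1/(2\kappa\bar y^2)$.
For $y\ge y_*/2$ we have $y^2T(y)\ge y_*^2T(\bar y)/4$, and hence
\be
-V'(y)(y-y_*)\ge\gamma(y-y_*)^2,\qquad\gamma=\frac{y_*^2}{8\kappa\bar y^2}.\label{conf}
\ee
It follows that $V(y)\le V(y_*)-\gamma(y-y_*)^2/8$ for all $y\ge0$. Note that $yS(y)$
is the mean of $M$ in the primed model in field $y$, which increases with $\beta$.
For $\mu\le\mu_+$, Eq.~(\ref{eos}) and the bound $u_z\le C(1+z^{1/3})$ therefore allow
the choice $\bar y=CL^{-3\sigma/2}$.

\medskip{\em Proof of (iii).} Let $u_*$ be the nonnegative minimizer for
$\ell=\infty$ and $f=0$. It is nonzero, since small multiples of $\psi$ have negative
energy. It is a nonnegative zero mode of $\cL-\mu+gu_*^2/6$, so it is the simple,
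positive ground state of that operator. Consequently
\[
B=\cL-\mu+gu_*^2/2,\qquad B_\ell=B+\theta(1,\cdot)1,\qquad\cL_\ell-\mu+gu_*^2/6
\]
all have bounded positive inverses. In particular,
$\Delta:=1/\theta-(1,B_\ell^{-1}1)>0$.

Put $z_*=\theta(1,u_*)$. The primed functional with constant source $z_*$ is the
unprimed $\cF_0(u)$ plus $\theta(1,u-u_*)^2/2$ plus a constant. Its minimizer is thus
$u_*$. If $u$ is the primed minimizer for the source $z_*+\epsilon f$, then
\[
[\cL_\ell-\mu+g(u^2+uu_*+u_*^2)/6](u-u_*)=\epsilon f .
\]
The operator is at least $\cL_\ell-\mu+gu_*^2/6$, so $u\to u_*$ boundedly in $L^2$.
The resolvent identity then gives $(u-u_*)/\epsilon\to B_\ell^{-1}f$.

Let $N=L^{d-2\sigma}$, $y=L^{-3\sigma/2}z$, and
\[
p_L(z,\epsilon)=N^{-1}\log\big\langle\exp[L^{-3\sigma/2}s(z+\epsilon f)]\big\rangle'.
\]
For complex arguments with $|z-z_*|+|\epsilon|\|f\|_\infty<z_*$, each $m_x$ is
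holomorphic with positive real part. On the half-sized set, Carath\'eodory's
inequality bounds $|m_x|$ by three times its central value, which is
$O(L^{-\sigma/2})$. So $\nabla p_L$ is uniformly bounded there. It converges at real
points by Eq.~(\ref{eos}), and hence with all derivatives by Vitali's theorem. At
$(z_*,0)$, the limiting gradient has entries $(1,u_*)$ and $(f,u_*)$. The limiting
Hessian is the form of $B_\ell^{-1}$ on the pair $1,f$.

As $\Delta>0$, it follows that $z_L=L^{3\sigma/2}y_*\to z_*$, so
$\gamma\asymp1/\kappa$. By Eq.~(\ref{conf}), $|z|$ lies in any fixed neighbourhood of
$z_*$ except with probability $O(e^{-cN})$. The events $M>0$ and $y>0$ also differ
with probability $O(e^{-cN})$, since $y_*^2/\kappa\asymp N$.

On that neighbourhood, the generating function of $L^{-(d+\sigma)/2}s(f)$ at $\zeta$
is proportional to
\[
\int\exp\big[Np_L(z,\zeta N^{-1/2})-y^2/2\kappa\big]\,dz .
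\]
Put $z=z_L+\omega N^{-1/2}$. Up to a constant, the exponent is
\[
\zeta\sqrt N\,\partial_\epsilon p_L(z_L,0)+\tfrac12\zeta^2(f,B_\ell^{-1}f)
+\zeta\omega(f,B_\ell^{-1}1)-\tfrac12\Delta\omega^2+o(1),
\]
and Eq.~(\ref{conf}) provides Gaussian domination in $\omega$. The first term centres
$s(f)$ at $L^{d-\sigma/2}[(f,u_*)+o(1)]$. Integrating over $\omega$ gives a Gaussian
limit of variance
\[
(f,B_\ell^{-1}f)+(f,B_\ell^{-1}1)^2/\Delta=(f,B^{-1}f),
\]
by the formula for a rank-one perturbation. $\square$\medskip

{\em Proof of (iv).} By (ii), $\Var|M|\ge cL^{3d/2}$ at $\beta_L$. Fix a large $t$.
If $A(\beta-\beta_L)L^{d/2}\le-t$, monotonicity in $\beta$ and (ii) give
$\langle M^2\rangle\le CL^{3d/2}/t$ for large $L$.

Suppose instead that $A(\beta-\beta_L)L^{d/2}\ge t$. Under the law of $|y|$,
integration by parts shows that the nonnegative quantity $-V'(|y|)(|y|-y_*)$ has mean
at most one. By Eq.~(\ref{conf}), the region $|y|\ge y_*/2$ contributes at most
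$1/\gamma$ to the mean of $(|y|-y_*)^2$. Since $V$ increases on $(0,y_*)$, the region
$|y|<y_*/2$ contributes at most 32 times as much as $y_*/2<|y|<3y_*/4$. Therefore
\be
\Var|M|\le2\kappa^{-2}\Var|y|+2/\kappa\le C\kappa^{-1}(\bar y/y_*)^2.\label{var}
\ee
The root $y_*$ increases with $\beta$. At the lower end of the range, the inequality
$S(y)\ge S(0)-y^2U_4'(1,1,1,1)/6$ and Eq.~(\ref{window}) give
$y_*^2\ge ctL^{-d/2-2\sigma}$. With $\bar y=CL^{-3\sigma/2}$, Eq.~(\ref{var}) is at
most $CL^{3d/2}/t$ throughout $\mu\le\mu_+$. The constants do not depend on $t$, so a
large $t$ proves the first claim.

For $\mu\ge\mu_+$, take $\bar y=2\kappa|\Lambda|$. The ratio $y_*/\kappa=y_*S(y_*)$
increases with $\beta$, and at $\mu_+$ it is of order $L^{d-\sigma/2}$. Then
Eq.~(\ref{var}) is $O(L^{d+2\sigma})$, which is $o(L^{3d/2})$ for $\sigma<d/4$.
$\square$\medskip

{\em Proof of (v).} If $n_\alpha$ is even, then $e_\bn$ is odd under
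$x_\alpha\to1-x_\alpha$, while $\psi$ and the Gibbs measure are even. This gives the
second claim.

For the first, let $H_t$ be the heat kernel and let $T_tu$ be the restriction to $D$
of $H_t*(u1_D)$. Since $J$ is a constant times
$\int_0^\infty H_t\,t^{-1-\sigma/2}dt$,
\be
\cE(u,v)=c\int_0^\infty(u,v-T_tv)\,t^{-1-\sigma/2}dt.\label{sub}
\ee
In one dimension, for $k=\pi n$ with $n$ odd, we subtract the parts of the sine
outside $(0,1)$ to obtain
\[
T_t\sin kx=e^{-tk^2}\sin kx+\int_0^\infty[H_t(x+y)+H_t(1-x+y)]\sin ky\,dy .
\]
The integral is strictly positive, because the bracket decreases strictly in $y$.

Let ${\cal C}$ be the closed convex cone in $L^2(D)$ generated by products
$\prod_\alpha f_\alpha(x_\alpha)$ in which each factor is either nonnegative or a sine
of odd index. As $T_t$ factorizes over coordinates, it preserves ${\cal C}$.
Restricting Eq.~(\ref{sub}) to $t>\epsilon$ gives a constant minus a positive mixture
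of the $T_t$. The semigroup of that operator also preserves ${\cal C}$. By monotone
convergence of forms, so does $e^{-\tau\cL}$. Every $w\in{\cal C}$ has $(1,w)\ge0$,
and hence
\[
\bar\psi\,(\psi,w)=\lim_{\tau\to\infty}e^{\tau\lambda_1}(1,e^{-\tau\cL}w)\ge0 .
\]
For all-odd $\bn$, this gives $(\psi,e_\bn)\ge0$. Moreover, $T_te_\bn$ is an element
of ${\cal C}$ plus a strictly positive function, so $(\psi,T_te_\bn)>0$. If
$(\psi,e_\bn)$ were zero, Eq.~(\ref{sub}) would give
$0=\lambda_1(\psi,e_\bn)=\cE(\psi,e_\bn)<0$. $\square$\medskip

The theorem confirms the partition of modes proposed in Ref.~\cite{FBKW} for the
LRIM with FBC, and goes beyond it in three ways. First, the Q sector has only one
degree of freedom. At $T_L$ the all-odd modes are perfectly correlated in the limit,
and each becomes a G-mode once its regression on $M$ is removed. They are all of type
Q because $\psi$ overlaps every one of them; the ground state of the ordinary
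Laplacian, by contrast, overlaps only the lowest. Second, the G-mode amplitudes at
$T_c$ and at $T_L$ are fixed by $\beta_c$ and the sample shape, with no further
parameter. Third, the Landau form, which fails at those two temperatures, is correct
at distances of order $L^{-\sigma}$ below $T_L$. All three laws in Eq.~(\ref{three})
thus occur in the same sample.

The second moment of Eq.~(\ref{quartic}) is the Curie-Weiss profile, so part (ii)
also proves the FBC conjecture of Ref.~\cite{LPS} for the susceptibility of the LRIM.
We have not computed $A$ or $g$, and the argument as given does not cover
$\sigma\ge2$ or the marginal case $d=2\sigma$.

\end{document}
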